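\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\M}{\mathcal{M}^{\mathrm{eff}}}
\newcommand{\dt}{\bullet}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of the motivic Leray theorem}
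\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arapura's theorem that the cohomology of a motivic
sheaf on a quasiprojective variety is a Nori motive, and that the Leray spectral
sequence lifts to motives. Beyond the definition of the categories, only
textbook sheaf theory is used.
\end{abstract}

\maketitle

Let $k$ be a subfield of $\C$. Arapura \cite{A2,A3} has attached to each
$k$-variety $S$ an abelian category $\cM(S)$ of motivic sheaves, with an exact
faithful functor $R_B$ to constructible sheaves. Over a point it is Nori's
category $\cM(k)$. The main theorem of \cite{A3} says that for quasiprojective
$S$, sheaf cohomology lifts to a $\delta$-functor $h^*:\cM(S)\to\cM(k)$, and the
Leray spectral sequence of a controlled pair $(X\to S,Y)$ lifts to a spectral
sequence of motives
$$h^p(h^q_S(X,Y))\Rightarrow h^{p+q}(X,Y).$$
We prove this again here, over any commutative noetherian coefficient ring, as
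theorem~\ref{thm:main}.

The result grew out of \cite{A1} and \cite{A2}, and the simplest earlier proof
that we know is the one in \cite{A3}. Motivic Leray spectral sequences also come
out of the six operations on the categories of Ivorra and Morel \cite{IM} and of
Ruimy and Tubach \cite[\S 4.4]{RT}, but these take far longer to construct.
Gorinov and Kosolapov \cite{GK} have extended the method of \cite{A1} to bases
which are not quasiprojective.

We keep the geometric idea of \cite{A1}, credited there to Nori, which is to
make the base affine and filter it by subvarieties that behave like skeleta. The
three steps needed to carry this out are done differently.
\begin{enumerate}
\item The skeleta are built all at once, by one induction on coordinate
projections. Beilinson's basic lemma \cite{B} is not invoked. We borrow only the
calculation in one complex variable from Nori's proof of it \cite{N}.
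\item The skeleton filtration is compared with the Leray filtration by
intersecting the two. This takes the place of d\'ecalage, the filtered derived
category, and the criterion of de Cataldo and Migliorini \cite{CM}.
\item We put a motivic structure on the cellular complex of a sheaf for
``almost all'' choices of skeleta simultaneously. The universal property is then
applied once, to the whole quiver. There is no need for a category of motives
for each filtration, for the $2$-colimit of these, or for a Serre quotient of a
category of complexes.
\end{enumerate}

\section{Motivic sheaves}

Fix $k\subset \C$ and a commutative noetherian ring $R$. Varieties are reduced,
separated and of finite type over $k$. Subvarieties and morphisms are defined
over $k$, and fibre products carry the reduced structure. A sheaf is a sheaf of
$R$-modules in the analytic topology. It belongs to $\Cons(S)$ if its stalks are
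finitely generated and it is locally constant on the members of a finite
partition of $S$ into locally closed subvarieties. If $Q$ is locally closed,
$\F_Q$ denotes $\F|_Q$ extended by zero. We use proper base change, and homotopy
invariance in the form $\F\cong\R\pi_*\pi^*\F$ for a locally trivial bundle $\pi$
with fibre $\C^m$ or $[0,\infty)$ \cite[\S\S 2.6--2.7]{KS}.

We recall the definitions of \cite{A3}. Given $f:X\to S$ and a closed subvariety
$Y\subseteq X$, put $H^q_S(X,Y)=R^qf_*R_{X-Y}$. The pair $(X\to S,Y)$ is
\emph{admissible} if $f$ is quasiprojective and these sheaves commute with every
base change $S'\to S$. A pair with $f$ quasiprojective is \emph{controlled} if
$f=f_2f_1$, where $f_2$ is proper and $f_1$ makes $(X,Y)$ a topological fibre
bundle of pairs. Controlled pairs are admissible: the stalks of
$\R f_{1*}R_{X-Y}$ compute the cohomology of the fibre pairs, before and after
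base change, and proper base change applies to $f_2$.

The quiver $\Delta(S)$ has a vertex $(X,Y,q)$ for each admissible pair and each
$q\ge0$. Its edges index the following maps:
\begin{itemize}
\item[I.] pullbacks $H^q_S(X',Y')\to H^q_S(X,Y)$ along morphisms of pairs over $S$;
\item[II.] connecting maps $H^q_S(Y,Z)\to H^{q+1}_S(X,Y)$ of triples.
\end{itemize}
So we have a representation $H:\Delta(S)^{op}\to\Cons(S)$. (For disconnected
$S$, vertices and edges are chosen separately on each component. Anything
attached to them below is to be summed over the components.)

Every representation of a quiver in an $R$-linear abelian category extends,
uniquely up to unique isomorphism, to an exact $R$-linear functor on Freyd's free
abelian category \cite{BP}. The category $\M(S)$ is the quotient of the free
abelian category on $\Delta(S)^{op}$ by the kernel of the extension of $H$. A
vertex defines an object $h^q_S(X,Y)$, and the construction gives the following.
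\begin{itemize}
\item[(M1)] There is an exact faithful functor $R_B:\M(S)\to\Cons(S)$ with
$R_Bh=H$. Every object is a subquotient of a finite sum of objects $h_S^q(X,Y)$.
\item[(M2)] Let $\omega:\B\to\Cons(S)$ be an exact faithful $R$-linear functor
from an abelian category, and let $G:\Delta(S)^{op}\to\B$ satisfy $\omega G=H$.
Then there is an exact functor $\Phi:\M(S)\to\B$ with $\omega\Phi=R_B$ and
$\Phi h=G$, up to compatible natural isomorphisms which we suppress.
\end{itemize}
The Lefschetz twist is the exact endofunctor $\LL$ of $\M(S)$ with
$$\LL h^q_S(X,Y)=h_S^{q+1}(\Gm\times X,\ \Gm\times Y\cup 1\times X).$$
It comes with a natural isomorphism $\kappa:R_B\LL\cong R_B$, given on these
objects by the K\"unneth formula. The category $\cM(S)$ has objects $(M,n)$, with
$M\in\M(S)$ and $n\in\Z$, and morphisms
$$\operatorname{Hom}((M,n),(N,m))=\varinjlim_i\operatorname{Hom}(\LL^{i+n}M,\LL^{i+m}N).$$
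By means of $\kappa$, the rule $R_B(M,n)=R_BM$ defines an exact faithful functor
on it. When $S=\Spec k$, we write $\M(k)$, $\cM(k)$ and $h^q(X,Y)$.

\begin{lemma}\label{lemma:lift}
Let $\omega$ be an exact faithful functor between abelian categories. Then
commutativity and exactness can be tested after applying $\omega$. Suppose that
$u:\omega M\to\omega N$ lifts to a morphism $M\to N$.
\begin{enumerate}
\item If $u$ is invertible, then $u^{-1}$ lifts.
\item If $M'\subseteq M$ and $N'\subseteq N$ satisfy
$u(\omega M')\subseteq\omega N'$, then the induced maps $\omega M'\to\omega N'$
and $\omega(M/M')\to\omega(N/N')$ lift.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor kills no nonzero morphism, and hence no nonzero object. Apply this
to differences of morphisms, to homology objects, to the kernel and cokernel of
$M\to N$, and to $M'\to N/N'$.
\end{proof}

A \emph{motivic structure} on an $R$-module $V$ is an object $N\in\M(k)$ with an
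isomorphism $R_BN\cong V$. A map between two such modules is \emph{motivic} if it
lifts to $\M(k)$. The lift is unique, and its existence is insensitive to signs.
Kernels and cokernels of motivic maps inherit motivic structures. The cohomology
of a quasiprojective pair has a motivic structure, for which pullbacks and
connecting maps are motivic. So are inverses of excision isomorphisms, by the
lemma, and we will insert these without comment.

\section{Cellular decompositions}

\begin{lemma}[Jouanolou \cite{J}]\label{lemma:jou}
Every quasiprojective variety $S$ admits a Zariski locally trivial
$\Aff^m$-bundle $\pi:T\to S$ with $T$ affine.
\end{lemma}

\begin{proof}
In a projective closure $\bar S$, cut out $\bar S-S$ by forms $g_0,\dots,g_m$ of
the same positive degree. They define an affine morphism $S\to\PP^m$, because
each $\bar S\cap\{g_i\ne0\}$ is affine. The variety
$\{\sum x_iy_i\neq0\}\subset\PP^m\times\PP^m$ is affine, and is an
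$\Aff^m$-bundle over the first factor. Pull it back to $S$.
\end{proof}

A \emph{chain} in a variety $T$ is an increasing sequence of closed subvarieties
$T_p$ with $\dim T_p\le p$, which is empty for $p<0$ and equal to $T$ for large
$p$. Chains are ordered by termwise inclusion, and termwise union shows that they
form a directed set. Put $T_p^\circ=T_p-T_{p-1}$. A chain is \emph{cellular} for
a sheaf $\F$ if
$$H^i(T,\F_{T^\circ_p})=0\quad\text{whenever } i\neq p.$$
Cellular chains are obtained in \cite{A1} by repeated use of the basic lemma.
Here is a direct construction, in the style of a cylindrical decomposition in
real algebraic geometry.

\begin{prop}\label{prop:cell}
If $T$ is affine and $\F\in\Cons(T)$, then every chain $Z_\dt$ is contained in a
chain which is cellular for $\F$.
\end{prop}

\begin{proof}
Embed $T$ as a closed subvariety of $\Aff^n$, extend $\F$ by zero, and replace
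$Z_p$ by $\Aff^n$ for $p\ge n$. A solution in $\Aff^n$ can be intersected with
$T$, so we may assume that $T=\Aff^n$. We use induction on $n$, the case $n=0$
being trivial.

Choose a nonconstant polynomial over $k$ whose zero set $V$ contains $Z_{n-1}$,
and such that $\F$ is locally constant on $U=T-V$. After a linear change of
coordinates, we can take it to be monic in the last variable. The projection
$\rho:T\to B=\Aff^{n-1}$ is then finite and surjective on $V$. Put
$\E=\rho_*\F_V$ and $\E'=R^1\rho_*\F_U$. We claim that for each locally closed
$Q\subseteq B$,
\begin{equation}\label{eq:proj}
\R\rho_*\F_{V\cap\rho^{-1}Q}\cong\E_Q,\qquad
\R\rho_*\F_{U\cap\rho^{-1}Q}\cong\E'_Q[-1].
\end{equation}

The first formula holds because $\rho|_V$ is finite. For the second we follow
Nori \cite{N}. Over a bounded open set $O\subset\C^{n-1}$, the fibres of $V$ lie
in the interior of a fixed closed disc $D\subset\C$. On the outer region
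$O\times\partial D\times[0,\infty)$, the sheaf $\F_{U\cap\rho^{-1}Q}$ is pulled
back from $O\times\partial D$. By Mayer--Vietoris and homotopy invariance, its
derived direct image can be computed on $O\times D$, where $\rho$ is proper.
Proper base change now reduces us to showing that $H^i_c(D-P,\mathcal L)=0$ for
$i\ne1$, where $P$ is a nonempty finite set of interior points and $\mathcal L$
is a local system on $D-P$. Join the points of $P$ by a simple polygonal arc
$\gamma$ in the interior of $D$, with ends in $P$ (a point if $P$ is a point).
Since $D-\gamma\cong S^1\times(0,1]$, we have $H^*_c(D-\gamma,\mathcal L)=0$.
Thus $H^*_c(D-P,\mathcal L)=H^*_c(\gamma-P,\mathcal L)$, and $\gamma-P$ is a finite
disjoint union of open intervals. This proves \eqref{eq:proj}.

It also shows that the stalks of $\E$ and $\E'$ are finitely generated. By
noetherian induction, $B$ has a partition into smooth locally closed subvarieties
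$Q$ such that $V\cap\rho^{-1}Q$ is a covering space of $Q$ on which $\F$ is
locally constant. Over each $Q$, the pair $(T,V)$ is a topological fibre bundle.
So $\E$ and $\E'$ are locally constant on $Q$ by \eqref{eq:proj}, and are
therefore constructible.

By induction, there is a chain $B_\dt$, cellular for $\E\oplus\E'$, with
$B_{n-1}=B$ and $B_p\supseteq\rho(Z_p)$ for $p<n$. Set
$$T_p=\rho^{-1}B_{p-1}\cup(V\cap\rho^{-1}B_p).$$
This is a chain containing $Z_\dt$. The set $T_p^\circ$ is the disjoint union of
its open subset $U\cap\rho^{-1}B^\circ_{p-1}$ and its closed subset
$V\cap\rho^{-1}B_p^\circ$. Hence \eqref{eq:proj} gives an exact sequence
$$H^{i-1}(B,\E'_{B^\circ_{p-1}})\to H^i(T,\F_{T_p^\circ})\to H^i(B,\E_{B_p^\circ}),$$
whose outer terms vanish for $i\neq p$.
\end{proof}

\section{Comparison of filtrations}

From now on $S$ is quasiprojective, and $\pi:T\to S$ is fixed as in
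lemma~\ref{lemma:jou}. Let $\G^\dt$ denote Godement's canonical flasque
resolution. For a sheaf $\F$ on $T$, put $A^a(\F)=\Gamma(T,\G^a\F)$. Then $A$ is a
complex of exact functors. Given a chain $T_\dt$, we filter it in three ways:
$$F^pA(\F)=A(\F_{T-T_{p-1}}),\qquad \sigma^pA=A^{\geq p},\qquad W^p=F^p\cap\sigma^p.$$
If $K$ is a bounded below complex of sheaves, the total complex $A(K)$ inherits
these filtrations, and they are finite in each degree. So for $P=F,\sigma,W$ we
get a spectral sequence ${}_PE(K)$ converging to $H^*(T,K)$. We have
$${}_FE_1^{pq}(K)=H^{p+q}(T,K_{T_p^\circ}),\qquad
{}_\sigma E_2^{pq}(K)=H^p(T,\cH^qK).$$
When $K$ is the direct image of the Godement resolution of a sheaf,
${}_\sigma E(K)$ is the Leray spectral sequence \cite[II.4.17]{G}.

\begin{lemma}\label{lemma:compare}
Suppose that $T_\dt$ is cellular for every $\cH^qK$. Then the maps
\begin{equation}\label{eq:trunc}
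K\leftarrow\tau_{\le q}K\to(\cH^qK)[-q]
\end{equation}
induce isomorphisms on the $q$th row of each ${}_PE_1$, and the maps
$${}_FE(K)\leftarrow{}_WE(K)\to{}_\sigma E(K)$$
induced by the identity of $A(K)$ are isomorphisms from $E_2$ on.
\end{lemma}

\begin{proof}
Each $\Gr^p_PA$ is a complex of exact functors. If $T_\dt$ is cellular for $\F$,
then $\Gr_P^pA(\F)$ has cohomology only in degree $p$. For $F$ this is the
definition, and for $\sigma$ it is obvious. For $W$ the complex is
$$0\to F^pA^p\to\Gr_F^pA^{p+1}\to\Gr_F^pA^{p+2}\to\cdots,$$
which has the same cohomology as $\Gr_F^pA$ in degrees above $p$.

Now take the cohomology of the double complex $\Gr_P^pA^a(K^b)$, first in $b$ and
then in $a$. Only the column $a=p$ survives, so
$${}_PE_1^{pq}(K)\cong H^p(\Gr_P^pA(\cH^qK))$$
naturally in $K$. This gives the first statement. It is enough to prove the second
on each row of $E_2$, so by the first we may suppose that $K$ is a shifted sheaf.
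Then each of the three spectral sequences has a single row. Its $E_2$ term is
its abutment, on which our maps are the identity.
\end{proof}

Given $\F\in\Cons(S)$, let $I(\F)$ be the set of chains in $T$ which are cellular
for $\pi^*\F$. For any chain $\alpha=T_\dt$, define the \emph{cellular complex}
$C_\alpha(\F)$ to be the row ${}_FE_1^{\dt,0}(\pi^*\F)$, so that
$$C^p_\alpha(\F)=H^p(T,(\pi^*\F)_{T_p^\circ}).$$
If $\alpha\le\beta$, the filtration $F$ of $\beta$ is contained in that of
$\alpha$. This gives a \emph{restriction map} $C_\beta(\F)\to C_\alpha(\F)$.

\begin{lemma}\label{lemma:complex}
For $\alpha\in I(\F)$, there are isomorphisms
\begin{equation}\label{eq:HC}
H^j(C_\alpha(\F))\cong H^j(S,\F),
\end{equation}
natural in $\F$ and compatible with restriction. If $0\to\F'\to\F\to\F''\to0$ is
exact and $\alpha\in I(\F'\oplus\F\oplus\F'')$, then $C_\alpha$ takes it to a
short exact sequence, and \eqref{eq:HC} respects the connecting maps.
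\end{lemma}

\begin{proof}
The spectral sequence ${}_FE(\pi^*\F)$ has one row, and converges to
$H^*(T,\pi^*\F)=H^*(S,\F)$. This gives \eqref{eq:HC}. Exactness follows from the
long exact sequence of the functors $H^i(T,(\pi^*-)_{T_p^\circ})$. Finally,
represent a class in $H^j(S,\F'')$ by a cocycle in $F^jA^j(\pi^*\F'')$, and lift
it to $x\in F^jA^j(\pi^*\F)$. Since $H^{j+1}(\Gr^j_FA(\pi^*\F'))=0$, the lift can be
chosen with $dx\in F^{j+1}$. Then $dx$ represents the image under both connecting
maps.
\end{proof}

Let $(f:X\to S,Y)$ be admissible. Write $X_T,Y_T$ for the pullbacks to $T$, and
$X_p,Y_p$ for the pullbacks to $T_p$. The long exact sequences of the triples
$(X_T,Y_T\cup X_p,Y_T\cup X_{p-1})$ form an exact couple with
\begin{equation}\label{eq:couple}
D_1^{pq}=H^{p+q}(X_T,Y_T\cup X_{p-1}),\qquad E_1^{pq}=H^{p+q}(X_p,Y_p\cup X_{p-1}).
\end{equation}
Only finitely many $H^q_S(X,Y)$ are nonzero, so we can set
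$I(X,Y)=I(\bigoplus_qH^q_S(X,Y))$.

\begin{lemma}\label{lemma:geom}
Let $\alpha=T_\dt\in I(X,Y)$.
\begin{enumerate}
\item From $E_2$ on, the spectral sequence of \eqref{eq:couple} is isomorphic to
the Leray spectral sequence of $(X\to S,Y)$. The abutments are identified by the
pullback $H^*(X,Y)\to H^*(X_T,Y_T)$.
\item There are isomorphisms
$$\theta:C^p_\alpha(H^q_S(X,Y))\cong H^{p+q}(X_p,Y_p\cup X_{p-1}).$$
Up to sign, and whenever $\theta$ is defined at both ends, they carry the
differential to $d_1$, restriction maps and maps of type I to pullbacks, maps of
type II to connecting maps, and $\kappa$ to $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f$ also for $X_T\to T$. Filter $J=R_{X_T-Y_T}$ by the subsheaves
$J^p=R_{X_T-(Y_T\cup X_{p-1})}$, and $K=f_*\G J$ by the subcomplexes
$K^{(p)}=f_*\G J^p$. Base change to $T$ gives $\cH^qK=\pi^*H^q_S(X,Y)$. Hence
pullback maps the Leray spectral sequence of $(X\to S,Y)$ to ${}_\sigma E(K)$,
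isomorphically on $E_2$ by homotopy invariance.

The complex $K^{(p)}$ agrees with $K$ off $T_{p-1}$. Its stalks on $T_{p-1}$ are
acyclic, because base change to $T_{p-1}$ says that
$K\to K/K^{(p)}=f_*\G(J_{X_{p-1}})$ is a quasi-isomorphism there. So the inclusion
$K_{T-T_{p-1}}\subseteq K^{(p)}$ is a quasi-isomorphism. Since the terms of
$K^{(p)}$ are flasque, we obtain quasi-isomorphisms
\begin{equation}\label{eq:zigzag}
F^pA(K)\to A(K^{(p)})\leftarrow\Gamma(X_T,\G J^p),
\end{equation}
compatible with the inclusions as $p$ and $\alpha$ vary. They identify the exact
couple of $(A(K),F)$ with \eqref{eq:couple}, and (1) follows from
lemma~\ref{lemma:compare}.

Define $\theta$ as the composite
$$H^p(T,(\cH^qK)_{T_p^\circ})\cong H^{p+q}(T,K_{T_p^\circ})
\cong H^{p+q}(X_T,J_{f^{-1}T_p^\circ})$$
of the isomorphisms given by \eqref{eq:trunc} and \eqref{eq:zigzag}. Both come
from maps of filtered complexes, compatibly in $\alpha$, which accounts for
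differentials and restrictions. The first is natural for $K$ in the derived
category, and commutes with shifts up to sign. The second is induced by the
canonical map $(\R f_*J)_{T_p^\circ}\to\R f_*(J_{f^{-1}T_p^\circ})$, which is
natural for $J$ in the derived category and commutes with pullback along maps
over $T$. This covers the remaining maps. A map of type I is such a pullback. A
map of type II is induced by the boundary morphism
$R_{Y_T-Z_T}\to R_{X_T-Y_T}[1]$. Lastly, $\kappa^{-1}$ is pullback to
$\Gm\times X_T$, followed by the morphism in the derived category defined by the
generator of $H^1(\Gm,1)$.
\end{proof}

\section{Motivic Leray}

The following is \cite[thm 7.1]{A3}, stated for all admissible pairs.

\begin{thm}\label{thm:main}
For any quasiprojective $k$-variety $S$, there is a $\delta$-functor
$h^j:\cM(S)\to\cM(k)$, $j\ge0$, with an isomorphism of $\delta$-functors
$$R_Bh^j(M)\cong H^j(S,R_BM).$$
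For every admissible pair $(X\to S,Y)$, and in particular every controlled one,
there is a spectral sequence
$${}_ME_2^{pq}=h^p(h^q_S(X,Y))\Rightarrow h^{p+q}(X,Y)$$
in $\cM(k)$ whose Betti realization is isomorphic to the Leray spectral sequence
$$H^p(S,H^q_S(X,Y))\Rightarrow H^{p+q}(X,Y).$$
\end{thm}

The proof comes after a lemma and a proposition. Say that something holds for
\emph{almost all} chains if it holds for all $\alpha\in I(\E)$, for some
$\E\in\Cons(S)$. Finitely many such conditions can be imposed together, since
$I(\E)\cap I(\E')=I(\E\oplus\E')$. Each $I(\E)$ is nonempty and directed by
proposition~\ref{prop:cell}.

Define a category $\B$ as follows. An object is a sheaf $\F\in\Cons(S)$, together
with motivic structures on the modules $C^p_\alpha(\F)$ for almost all $\alpha$,
such that the differentials and restriction maps among them are motivic. A
morphism is a map of sheaves $u$ such that $C_\alpha(u)$ is motivic for almost
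all $\alpha$.

\begin{lemma}\label{lemma:B}
The category $\B$ is $R$-linear and abelian, and the forgetful functor
$\omega:\B\to\Cons(S)$ is exact and faithful.
\end{lemma}

\begin{proof}
Clearly $\B$ is additive and $R$-linear, and $\omega$ is faithful. Let $u$ be a
morphism. Almost all chains are cellular for the source, target, kernel, image
and cokernel of $\pi^*u$. For these, lemma~\ref{lemma:complex} gives
$$C_\alpha(\ker u)=\ker C_\alpha(u),\qquad C_\alpha(\coker u)=\coker C_\alpha(u),$$
so both complexes inherit motivic structures for almost all $\alpha$. By
lemma~\ref{lemma:lift}(2), this makes $\ker u$ and $\coker u$ objects of $\B$, and
they are a kernel and a cokernel of $u$ there. The map from coimage to image is
an isomorphism of sheaves, hence an isomorphism in $\B$ by
lemma~\ref{lemma:lift}(1).
\end{proof}

\begin{rmk}
It matters that the cellular complex itself is lifted. In the auxiliary category
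of \cite[lemma 7.2]{A3}, a complex of motives is tied to a sheaf only through its
cohomology. That condition need not pass to termwise kernels, since a map of
acyclic complexes can have a kernel which is not acyclic.
\end{rmk}

The twist acts on motivic structures, replacing $R_BN\cong V$ by
$R_B\LL N\cong R_BN\cong V$. Motivic maps stay motivic because $\kappa$ is
natural. So we get an exact endofunctor $\LL$ of $\B$ with $\omega\LL=\omega$.

\begin{prop}\label{prop:Phi}
There is an exact functor $\Phi:\M(S)\to\B$ with $\omega\Phi=R_B$, such that the
motivic structures of $\Phi h^q_S(X,Y)$ are given by $\theta$ and the motives
$h^{p+q}(X_p,Y_p\cup X_{p-1})$. Moreover, $\kappa$ lifts to an isomorphism
$\Phi\LL\cong\LL\Phi$.
\end{prop}

\begin{proof}
Give $C^p_\alpha(H^q_S(X,Y))$ the indicated structure for $\alpha\in I(X,Y)$. By
lemma~\ref{lemma:geom}(2), differentials, restrictions and maps of types I and II
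are motivic. Thus $H$ lifts to $\B$, and (M2) supplies $\Phi$.

Consider the objects $M$ for which $\kappa_M$ is a morphism
$\Phi\LL M\to\LL\Phi M$. They include $h^q_S(X,Y)$. Indeed, in this case both
structures in degree $p$ are given by the motive
$\LL h^{p+q}(X_p,Y_p\cup X_{p-1})$, and $C_\alpha^p(\kappa_M)$ lifts to plus or
minus its identity by lemma~\ref{lemma:geom}(2). They are closed under finite
sums. They are closed under subobjects and quotients by
lemma~\ref{lemma:lift}(2), since $\Phi\LL$ and $\LL\Phi$ are exact and $\kappa$ is
natural. By (M1), they exhaust $\M(S)$. The lifts are natural and invertible by
lemma~\ref{lemma:lift}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $M\in\M(S)$ and $\F=R_BM$. For almost all $\alpha$, the object $\Phi M$ makes
$C_\alpha(\F)$ the realization of a complex of motives. By \eqref{eq:HC}, this
puts a motivic structure on $H^j(S,\F)$. The identity of $H^j(S,\F)$ is motivic
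between any two of these structures, because any two of the chains lie in a
third and restriction is motivic. We have therefore defined a motive $h^j(M)$,
with realization $H^j(S,\F)$, up to unique isomorphism.

Given a morphism or a short exact sequence in $\M(S)$, we can use one chain for
all of its terms. By lemmas~\ref{lemma:lift} and \ref{lemma:complex}, almost any
chain yields a morphism or a short exact sequence of complexes of motives. So the
induced maps and the connecting maps on $H^*(S,-)$ are motivic. Their lifts
satisfy the axioms of a $\delta$-functor, as these can be tested after applying
$R_B$.

Proposition~\ref{prop:Phi} and the exactness of $\LL$ give isomorphisms
$h^j\LL\cong\LL h^j$, whose realizations become the identity under $\kappa$. Hence
$h^j(M,n)=(h^jM,n)$ defines a functor $\cM(S)\to\cM(k)$ lifting $H^j(S,-)$. A
short exact sequence in $\cM(S)$ becomes effective after sufficiently many
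twists, so its connecting maps lift as well. The axioms again follow by applying
$R_B$. This proves the first assertion.

For the second, choose $\alpha\in I(X,Y)$. The maps in \eqref{eq:couple} are
pullbacks and connecting maps, so it is the realization of an exact couple of
motives. Since the chain is finite, the resulting spectral sequence ${}_ME$
converges to $h^*(X_T,Y_T)$. By lemma~\ref{lemma:geom}(1), its realization is the
Leray spectral sequence from $E_2$ on, and the pullback
$h^*(X,Y)\to h^*(X_T,Y_T)$ is an isomorphism. Up to the signs of its
differentials, the $q$th row of ${}_ME_1$ is the complex of motives which
$\Phi h^q_S(X,Y)$ assigns to $\alpha$. Therefore
${}_ME_2^{pq}=h^p(h^q_S(X,Y))$, by the definition of $h^p$.
\end{proof}

\end{document}
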